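# Embedded contact homology of a knot complement via long solid tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin, Ghiggini and Honda proved that the embedded contact homology of a closed contact 3-manifold can be computed on the complement of a null-homologous knot. We give a shorter proof, which also removes their hypothesis on linking numbers. It rests on the fact that a contact isotopy can make a transverse knot arbitrarily long.

The appendix derives the required Morse-Bott correspondence from the implicit function theorem, without a gluing construction.

## 1. Introduction

Let $K$ be a null-homologous knot in a closed, connected, oriented 3-manifold $M$, let $V$ be a tubular neighborhood of $K$, and let $N=M-\operatorname{int}V$. Colin, Ghiggini and Honda [CGH] attached groups $ECH(N,\partial N,\alpha)$ and $\widehat{ECH}(N,\partial N,\alpha)$ to suitable contact forms $\alpha$ on $N$, and identified them with the embedded contact homology groups of $M$. When $K$ is the binding of an open book, this is the starting point of their comparison with Heegaard Floer homology [CGH2]. Our purpose is to give a simpler proof of the identification.

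We work over $\mathbb F=\mathbb Z/2$. This is the setting of the definitions and detailed proofs in [CGH], and of the cobordism maps of [HT2]. The extension to $\mathbb Z$ sketched in [CGH] is not discussed. We write $\varpi$ for the isomorphism $H_1(N,\partial N)\simeq H_1(M,V)\simeq H_1(M)$.

**Theorem 1.1.** *Let $\xi$ be a contact structure on $M$ and $\alpha$ a contact form for $\xi|_N$. Suppose that $\alpha$ is nondegenerate on $\operatorname{int}N$ and that $\partial N$ is a negative Morse-Bott torus whose orbits are meridians of $K$. Then for every $A\in H_1(N,\partial N)$:*

1. $ECH(N,\partial N,\alpha,A)\simeq ECH(M,\xi,\varpi(A))$, *compatibly with the $U$-maps;*
2. $\widehat{ECH}(N,\partial N,\alpha,A)\simeq \widehat{ECH}(M,\xi,\varpi(A))$.

This is [CGH, Theorem 1.1.1] with two hypotheses deleted: that $\xi$ is transverse to the circles $K\times\{*\}$ in $V$, and that all orbits link $K$ nonnegatively. A remark in [CGH, §9.7] anticipates that no assumption of the second kind is needed.

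The proof fills $N$ with a solid torus whose core has length about $r$. Below action $r/12$ the filling adds just two simple orbits, and the chain complex can be written down. The difficulty is that these contact forms are unbounded as $r\to\infty$, so the usual direct limit argument does not apply. Proposition 3.1 overcomes this, using that the forms blow up only along a transverse knot.

In [CGH] the forms stay bounded, and the solid torus contains infinitely many orbits that must be shown to cancel. That requires an invariance theorem for manifolds with boundary, a computation of the ECH of the solid torus, two spectral sequences, and a chain-level description of the continuation maps. None of these is needed here. In exchange, our isomorphism depends on the choice of a subsequence.

**Remark 1.2.** Several ingredients come from earlier work. The complex $\mathcal C$ of Section 6 is the lowest filtration level in [CGH, §9]. It also appears in Brown's extension of that argument to rational open books [Br]. The series in Lemma 7.1 and the statement of Lemma 4.2 are from [CGH]. Fillings with only long orbits are used in [CGH, §§7.2, 10.2] and [KS] to compare filtered groups. The foliation in Section 6 is of the type constructed by Wendl [We1]. Proposition 5.2 is a case of the gluing theorems of [CGH, Appendix] and [Ya]. Our proof of it borrows from [Bo, BO, Ya] the use of exponential estimates along gradient cylinders. No result of [CGH] is assumed.

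*Organization of the paper.* Section 2 lists the standard facts that we use. Section 3 contains the main new argument. Section 4 recalls the relative groups, and Section 5 constructs the fillings. Section 6 computes their chain complexes, and Section 7 proves Theorem 1.1. The appendix compares Morse-Bott and nondegenerate curve counts in $N$.

## 2. Review of embedded contact homology

### 2.1. Holomorphic curves

We refer to [Hu2] for details. Let $\lambda$ be a nondegenerate contact form on $M$, and $J$ an adapted almost complex structure on $\mathbb R\times M$, with $\mathbb R$-coordinate $s$. The complex $ECC(M,\lambda)$ is generated by monomials in the simple Reeb orbits, with $\gamma^2=0$ for hyperbolic $\gamma$.

A *simple curve* is a connected, somewhere injective, finite energy holomorphic curve. A *current* is a finite sum of simple curves with positive multiplicities. Its *action* is the total action of its positive ends. We call $J$ *regular* if all simple curves are transversely cut out. For a trivialization $\tau$ of the contact structure along the orbits, the ECH and Fredholm indices are
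$$I=c_\tau+Q_\tau+\tilde\mu_\tau(\Gamma_+)-\tilde\mu_\tau(\Gamma_-),\qquad \operatorname{ind}=-\chi+2c_\tau+\sum_{+\text{ ends}}\mu_\tau-\sum_{-\text{ ends}}\mu_\tau .$$
Here $\mu_\tau$ is the Conley-Zehnder index and $\tilde\mu_\tau(\prod\gamma_i^{m_i})=\sum_i\sum_{k\le m_i}\mu_\tau(\gamma_i^k)$.

The differential counts $I=1$ currents modulo translation. The map $U$ counts $I=2$ currents through a generic point, and $\widehat{ECH}$ is the homology of its cone. Generators of action less than $L$ span a finite-dimensional subcomplex $ECC^L$, with homology $ECH^L$.

**(E1)** For any $J$, a current whose nontrivial components $v_j$ have multiplicities $d_j$ satisfies $I\ge\sum d_j\operatorname{ind}(v_j)$. For regular $J$, an $I=0$ current consists of trivial cylinders. An $I=1$ current consists of trivial cylinders and one embedded simple curve with $I=\operatorname{ind}=1$. See [Hu2, Proposition 3.7] and its proof.

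**(E2)** The positive and negative ends of a simple curve with $I=\operatorname{ind}=1$ form the outgoing and incoming partitions [Hu1, Theorem 4.15]. For rotation number in $(-1/m,0)$, the incoming partition of $m$ is $(1,\dots,1)$. A branched cover of a trivial cylinder has $\operatorname{ind}\ge0$. If it has index zero, and its positive ends form the outgoing partition or its negative ends the incoming one, then it is unbranched [HT1, Lemma 1.7 and §7].

**(E3)** Let $u\ne u'$ be simple curves, and suppose that $|\mu_\tau|\le1$ for all their ends at the orbits they share. Then $u$ and $u'$ meet in at most $Q_\tau(u,u')$ points. This follows from positivity of intersections and the asymptotic linking bound [Hu1, §§4–5], [Si].

**(E4)** An embedded simple curve of genus zero is transversely cut out if $\operatorname{ind}+2$ exceeds the number of its ends with even $\mu_\tau$ [We2].

**(E5)** Suppose only that $\lambda$ is nondegenerate and $J$ is regular up to action $L$, and that no orbit set has action $L$. Then the counts defining $\partial$ and $U$ below action $L$ are unchanged by $C^\infty$-small perturbations of $(\lambda,J)$. This is the implicit function theorem together with the compactness argument of [Hu2, §5.3].

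### 2.2. Seiberg-Witten theory

Let $HM$ be the Seiberg-Witten Floer cohomology $\widehat{HM}^{-*}(M)$. For nondegenerate $\lambda$ with kernel $\xi$, there is a canonical isomorphism $ECH(M,\lambda)\simeq HM$. It commutes with $U$ and takes the summand of $A\in H_1(M)$ to that of the Spin$^c$ structure $\mathfrak s_\xi+PD(A)$. See [T1] and [HT2, Theorem 1.3].

Put $E(\lambda)=ECH^1(M,\lambda)$, so that rescaling identifies $E(\lambda/L)$ with $ECH^L(M,\lambda)$. Let $j:E(\lambda)\to HM$ be the natural map. If $\lambda>\lambda'$ are forms for $\xi$, the region between their graphs in the symplectization is an exact cobordism $X(\lambda,\lambda')$. We use the following parts of [HT2, Theorem 1.9 and §5].

**(C1)** An exact cobordism $X$ between nondegenerate forms $\lambda$ and $\lambda'$ induces a map $\Phi(X):E(\lambda)\to E(\lambda')$. These maps respect composition and are invariant under deformation through exact cobordisms.

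**(C2)** If $X$ is diffeomorphic to $[0,1]\times M$ relative to its boundary, then $j\circ\Phi(X)=j$.

**(C3)** For $\Lambda>1$, the map $\Phi(X(\lambda,\lambda/\Lambda))$ is induced by the inclusion $ECC^1\subset ECC^\Lambda$.

For $\sigma\in HM$, let $c_\sigma(\lambda)$ be the infimum of those $L>0$ for which $\sigma$ lies in the image of $ECH^L(M,\lambda)$. This function of $\lambda$ is monotone and homogeneous, so it extends $C^0$-continuously to all contact forms for $\xi$ [CH, §2.5]. By nondegenerate approximation and the Arzelà-Ascoli theorem, $c_\sigma(\lambda)$ is always the action of an orbit set of $\lambda$.

## 3. Cobordism maps and transverse knots

Let $K$ be a transverse knot in $(M,\xi)$. Fix a contact form $\lambda_*$ for $\xi$ which near $K$ is
$$\lambda_*=d\theta+x\,dt .$$
Here $\theta,t\in\mathbb R/\mathbb Z$, and $(\sqrt{x/\pi},2\pi t)$ are polar coordinates on the normal disk. Extend $x$ to a continuous function on $M$ that is positive off $K$.

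**Proposition 3.1.** *Let $L_i\to\infty$, and let $\lambda_i$ be nondegenerate forms for $\xi$ such that*
$$C^{-1}\lambda_*\le (x+L_i^{-1})\,\lambda_i\le C\lambda_* \tag{3.1}$$
*for a constant $C$.*

*(a) Each $\sigma\in HM$ lies in the image of $ECH^{L_i}(M,\lambda_i)$ for all large $i$.*

*(b) Fix $L>0$. For all large $i$, every class in $ECH^L(M,\lambda_i)$ that vanishes in $HM$ already vanishes in $ECH^{L_i}(M,\lambda_i)$.*

*Proof.* Fix $L$ and $\sigma$, and take $0<\eta<1/(C^2L)$. For large $i$ we have $\lambda_i/L\ge\lambda_*/(CL(x+\eta))$, and the right side exceeds $C\lambda_*$ along $K$. Hence there are a nondegenerate form $\beta$ for $\xi$ and a small $x_0>0$ such that
$$\beta<\lambda_i/L\ \text{ for all large } i,\qquad \beta>C\lambda_*\ \text{ on }\{x\le x_0\}.$$
Since $E(\beta)$ is finite-dimensional, we can choose $\Lambda>1$ so that the kernel of $j$ on $E(\beta)$ dies in $E(\beta/\Lambda)$. We also require $\sigma\in jE(\beta/\Lambda)$.

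Now we lengthen $K$. Take an integer $n\ge\Lambda/x_0$ and consider the parametrized knots
$$k_\rho(\theta)=(x=\rho^2x_0,\ t=n\theta,\ \theta),\qquad \rho\in[0,1].$$
They are transverse, since $\lambda_*(k_\rho')=1+n\rho^2x_0$. By the isotopy extension theorem [Ge, Theorem 2.6.12], there is a contact isotopy $\psi_\rho$ with $\psi_\rho\circ k_0=k_\rho$. Put $\beta_\rho=\psi_\rho^*\beta$. Evaluating on $k_0'$ shows that, along $K$,
$$\beta_\rho>C\lambda_*\ \text{ for all }\rho,\qquad \beta_1/\Lambda>C\lambda_* .$$

The form $\lambda_i'=\lambda_i/L_i$ is at most $C\lambda_*/(1+L_ix)$. Thus it is at most $C\lambda_*$ everywhere, and it tends to zero uniformly outside any neighborhood of $K$. For large $i$ it follows that, on all of $M$,
$$\beta_\rho>\lambda_i'\ \text{ for all }\rho,\qquad \beta_1/\Lambda>\lambda_i' .$$

Identify the top of $X(\beta_\rho,\lambda_i')$ with $(M,\beta)$ by $\psi_\rho$. This gives a family of exact cobordisms from $(M,\beta)$ to $(M,\lambda_i')$, starting at $X(\beta,\lambda'_i)$. The last one splits along the graph of $\beta_1/\Lambda$ into a copy of $X(\beta,\beta/\Lambda)$ and a cobordism $X'$. By (C1) and (C3), the inclusion map $ECH^L(M,\lambda_i)\to ECH^{L_i}(M,\lambda_i)$ therefore factors as
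$$E(\lambda_i/L)\longrightarrow E(\beta)\longrightarrow E(\beta/\Lambda)\xrightarrow{\ \Phi(X')\ }E(\lambda_i/L_i).$$
Because $\psi_1$ is isotopic to the identity, $X'$ is smoothly a product. So all three maps commute with $j$, by (C2). Both assertions now follow from the choice of $\Lambda$. ∎

## 4. ECH relative to the boundary

From now on $\alpha$ is as in Theorem 1.1, and $T=\partial N$. Let $(v_1,v_2)$ be an oriented basis of $\xi$ at a point of $T$, with $v_2$ tangent to $T$. The negative Morse-Bott condition says that the linearized return map fixes $v_2$ and sends $v_1$ to $v_1-cv_2$, with $c>0$.

### 4.1. The collar

The definitions in [CGH] use a rotationally symmetric model near $T$. Such a model always holds to infinite order.

**Lemma 4.1.** *A collar of $T$ has coordinates $y\le0$ and $\theta,t\in\mathbb R/\mathbb Z$ in which*
$$\alpha=f(y)\,dt+(b+y)\,d\theta+O(y^\infty),$$
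*where $b>0$, $a:=f(0)>0$, $f'(0)=0$ and $f''(0)>0$.*

*Proof.* The form $\alpha|_T$ is closed. So it equals $a\,dt+b\,d\theta$ in suitable coordinates whose $t$-circles are the orbits. Extend $\theta,t$ along a Legendrian vector field transverse to $T$, and put $y=\alpha(\partial_\theta)-b$. Direct $\theta$ so that $y\le0$, and choose the longitude so that $b>0$. Then
$$\alpha=H\,dt+(b+y)\,d\theta,\qquad H\sim a+\sum_{n\ge2}H_n(\theta,t)y^n .$$

By Moser's argument, deforming $H$ by $\dot H=G_t-H_yG_\theta+H_\theta G_y$ amounts to a change of coordinates whenever $G|_T=0$. We make the $H_n$ constant in turn. Taking $G=y^ng(\theta,t)$ adds $g_t$ to $H_n$, which removes its dependence on $t$. At that stage $H_2>0$, because $T$ is negative. Deformations with $G=yg(\theta)$ transform $H_2\,\partial_\theta^2$ by diffeomorphisms of the circle, and can make $H_2$ constant. For $n\ge3$, taking $G=y^{n-1}g(\theta)$ adds $-2H_2g'$ to $H_n$, and can make $H_n$ constant. No step alters the lower terms, and Borel's lemma completes the proof. ∎

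Call a complex structure on $\xi$ *toric* if it is invariant under translations in $\theta,t$ and sends $\partial_y$ to a vector tangent to the tori $\{y=\text{const}\}$. The relative groups are defined with an adapted $J$ that is toric at the boundary [CGH, §4.2]. We require this only to infinite order along $T$.

Suppose that a pair $(\lambda,J)$ is invariant under $\partial_t$, and put $F=\lambda(\partial_t)$. Then $i_{\partial_t}d\lambda=-dF$, which gives
$$-J\partial_t=F\,\partial_s+\nabla F. \tag{4.1}$$
Here $\nabla F\in\xi$ is the gradient of $F$ along $\xi$ for the metric $d\lambda(\cdot,J\cdot)$. In the collar we obtain
$$-J\partial_t=a\,\partial_s+\kappa y\,\partial_y+O(y^2),\qquad\kappa>0. \tag{4.2}$$

**Lemma 4.2** (Trapping Lemma). *A nontrivial simple $J$-curve in $\mathbb R\times N$ has no positive end on $T$.*

*Proof.* Since $J$ is toric along $T$, we can write $-dy\circ J=c\,d\theta+y\,\omega$ with $c$ constant. By (4.2), $\omega(\partial_t)=\kappa$ along $T$. On a positive end $u(s,t)$ of multiplicity $k$ we have $\partial_tu\to k\partial_t$. So for large $s$,
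$$\frac d{ds}\int y(u)\,dt=\int y(u)\,\omega(\partial_tu)\,dt\le0 .$$
Thus $\int y(u)\,dt$ is nonpositive, nonincreasing, and tends to zero. The end therefore lies in $\mathbb R\times T$, where the only holomorphic curves are pieces of trivial cylinders. ∎

### 4.2. Definitions

Let $h$ and $e$ be the orbits $\theta=0$ and $\theta=\frac12$ of $T$. They are the maximum and minimum of $\cos2\pi\theta$. Let $\tau$ be the trivialization given by $\partial_y$, and set $\mu_\tau(e^k)=-1$ and $\mu_\tau(h^k)=0$. Take $J$ generic, so that simple curves are transversely cut out, also when some ends are constrained to lie at $h$.

Let $v$ be a nontrivial simple curve in $\mathbb R\times N$. Each end of $v$ on $T$ that is not at $h$ is joined to $e$ by an annulus in $T$, following the downward gradient line. This assigns to $v$ two orbit sets, a relative homology class, and indices $I(v)$ and $\operatorname{ind}(v)$. The latter is the dimension of the moduli space at $v$ when the ends at $h$ are fixed and the other ends on $T$ are free. Hence $\operatorname{ind}(v)\ge1$.

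The complex $ECC(N,\alpha)$ is generated by monomials in $e$, $h$ and the interior orbits, with $h$ treated as hyperbolic. Its differential $\partial_N$ counts $I=1$ unions of one such $v$ with trivial cylinders. This is the count of [CGH, §§4.4, 7.1]. Indeed, by (A.3), the only other index one buildings allowed there come from the two gradient lines from $h$ to $e$, and they cancel.

We will see in Section 6 that $\partial_N^2=0$ and that $\partial_N$ commutes with multiplication by $e$ and by $h$. For $\Gamma$ not containing $h$ we can therefore write
$$\partial_N\Gamma=\partial^\flat\Gamma+h\,\partial'\Gamma,\qquad \partial_N(h\Gamma)=h\,\partial^\flat\Gamma .$$
Setting $e=1$ gives the quotient $ECC(N,\alpha)/(1+e)=P\oplus hP$, where $P$ is spanned by the monomials in interior orbits. This quotient is also the direct limit under multiplication by $e$. Following [CGH, §§7.3, 9.9],
$$ECH(N,\partial N,\alpha)=H(P,\partial^\flat),\qquad \widehat{ECH}(N,\partial N,\alpha)=H(P\oplus hP,\partial_N).$$
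The $U$-map on the first group is induced by $\partial'$, and the second group is the homology of the cone of $\partial'$. Both split along $H_1(N,\partial N)$.

## 5. Construction of contact forms

### 5.1. Long solid tori

For $r\ge r_0$, where $r_0\ge4b$ is large, choose smooth functions $f_r:[0,r]\to\mathbb R$, depending continuously on $r$, such that:

- $f_r$ has the same Taylor series at $0$ as $f$;
- $0<f_r'\le a/r$ on $(0,r/2)$, with $f_r(r/2)=5a/4$ and $f_r'(r/2)=0$;
- $f_r''<0$ and $f_r'\ge-3a/r$ on $[r/2,r]$, with $f_r(r)=0$.

This is possible because the average slopes on the two halves are $a/(2r)$ and $-5a/(2r)$. The function $\Delta=f_r-(b+y)f_r'$ is at least $a/4$ on the first half and increases on the second. Therefore $x=f_r/(b+y)$ has negative derivative, and decreases from $a/b$ to $0$.

Since the $t$-circles are meridians, we can identify $V$ with the solid torus $\{x\le a/b\}$ in the coordinates $(x,t,\theta)$ of Section 3. Extend $\alpha$ over $V$ by
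$$\alpha_r=f_r(y)\,dt+(b+y)\,d\theta=(b+y)(d\theta+x\,dt).$$
This is a smooth contact form on $M$, and its kernel does not depend on $r$.

That kernel agrees with $\xi$ on $N$. So the two Spin$^c$ structures differ by a multiple of $PD[K]=0$. By §2.2 we may assume from now on that $\xi=\ker\alpha_r$. Fix $\lambda_*$ and extend $x$ over $N$ as in Section 3.

**Lemma 5.1.** *(a) The tori $y=0$ and $y=r/2$ are Morse-Bott and foliated by meridians, of actions $a$ and $5a/4$. Every orbit elsewhere in $V$ has action at least $r/12$.*

*(b) The ratio $(x+r^{-1})\alpha_r/\lambda_*$ lies between two positive constants independent of $r$.*

*Proof.* (a) The core has action $b+r$. Off the core, the Reeb field is $(\partial_t-f_r'\partial_\theta)/\Delta$. Where $f_r'\ne0$, a closed orbit winds at least $1/|f_r'|\ge r/(3a)$ times in the $t$-direction. Each turn takes time $\Delta\ge a/4$.

(b) This is clear on $N$. On $V$ the ratio equals $f_r+(b+y)/r$, which lies between $\min(a,\frac12)$ and $5a/4+2$. ∎

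Let $\Sigma$ be the set of finite sums of $a$, $5a/4$ and actions of orbits in $\operatorname{int}N$. By the Morse-Bott condition, interior orbits of bounded action cannot accumulate on $T$. So $\Sigma$ is closed and discrete. Every action of an orbit set of $\alpha_r$ below $r/12$ belongs to $\Sigma$.

### 5.2. Perturbation

Fix $L\notin\Sigma$ and $r\ge\max(r_0,13L)$. Let $\chi(y)$ be a cutoff function equal to $1$ near the two tori. Take its support so thin that it misses all other orbits of action at most $L$. For $\epsilon_n\searrow0$, put
$$\alpha_{r,n}=(1+\epsilon_n\chi(y)\cos2\pi\theta)\,\alpha_r .$$
This is the usual Morse-Bott perturbation [Bo, Lemmas 2.3, 2.4]. For large $n$, its simple orbits of action at most $L$ are those in $\operatorname{int}N$, together with the critical circles of $F=\alpha_{r,n}(\partial_t)$:

| orbit | $e$ | $h$ | $h'$ | $e'$ |
|---|---|---|---|---|
| $(y,\theta)$ | $(0,\frac12)$ | $(0,0)$ | $(\frac r2,\frac12)$ | $(\frac r2,0)$ |
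| $\mu_\tau$ of all covers of action $\le L$ | $-1$ | $0$ | $0$ | $1$ |

The orbits $e,e'$ are elliptic and $h,h'$ are hyperbolic.

Extend $J|_\xi$ torically over $V$, so that near $K$ it is the lift of the standard structure on the disk. Choose $J_n$ adapted to $\alpha_{r,n}$ such that $J_n=J$ on $\xi|_V$, $J_n\to J$ in $C^\infty$, and $J_n$ is generic over $\operatorname{int}N$.

**Proposition 5.2.** *Below action $L$, the count defining $\partial_N$ is finite. For large $n$ it agrees mod 2 with the count of $I=1$ currents for $J_n$ in $\mathbb R\times N$.*

The proof is in the appendix.

## 6. Holomorphic curves in the solid torus

### 6.1. A finite energy foliation

In this subsection all curves are $J_n$-holomorphic and have action less than $L$, with $n$ large.

On $\mathbb R\times(V-K)$ the vector fields $\partial_t$ and $J_n\partial_t$ commute, so they span a foliation by holomorphic curves. By (4.1), its leaves modulo translation correspond to the gradient lines of $F$ in the $(y,\theta)$-annulus. The metric there is diagonal. The sign of $F_y$ is that of $f_r'$, and $F_\theta$ is a positive multiple of $-\chi\sin2\pi\theta$.

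Near $K$ we have $\alpha_{r,n}=G(x)\lambda_*$ and $F=xG$. A leaf there satisfies $\theta=\text{const}$ and $ds/dx=G^2/(4\pi F')$, so it extends smoothly across $\mathbb R\times K$.

We thus obtain a foliation of $\mathbb R\times V$. Its leaves, up to translation, are:

- index 0: the trivial cylinders over $e,h,h',e'$;
- index 1: two cylinders from $h$ to $e$, two from $e'$ to $h'$, one from $e'$ to $h$, one from $h'$ to $e$, and one plane with positive end at $h'$;
- index 2: families of cylinders from $e'$ to $e$ and of planes with positive end at $e'$.

The Fredholm indices follow from $c_\tau=0$ for cylinders and $c_\tau=1$ for planes. By the next lemma they equal the ECH indices.

**Lemma 6.1.** *Let $Z$ be a leaf, and $W$ any relative homology class between orbit sets of action less than $L$. Then $Q_\tau(Z,W)=0$. Consequently:*

*(a) $I(W+Z)=I(W)+I(Z)$ whenever the total action is less than $L$;*

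*(b) every simple curve that is not a leaf lies in $\mathbb R\times\operatorname{int}N$.*

*Proof.* Regard $Z$ and $W$ as surfaces in $[-1,1]\times M$. A small rotation of $Z$ in the $\theta$-direction pushes its boundary off the orbits along $\tau$. So $Q_\tau(Z,W)$ is the intersection number of the rotated surface with $W$. The new boundary circles bound meridian disks in $\{\pm1\}\times V$ on which $\theta$ is constant and different from $0,\frac12$. These disks miss $\partial W$. Adding them produces a closed surface in $[-1,1]\times V$, and $H_2(V)=0$. Hence $Q_\tau(Z,W)=0$.

Part (a) follows because $\tilde\mu_\tau$ is linear in the multiplicities of the four orbits. For (b), (E3) shows that the curve misses every leaf. ∎

The leaves are transversely cut out by (E4). By (b), the other simple curves are transversely cut out by genericity. So $J_n$ is regular below action $L$.

### 6.2. The chain complex

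By Lemma 6.1(a), $\partial_N$ commutes with multiplication by $e$ and $h$. Define
$$\mathcal C=\mathbb F[e',h']/(h'^2)\otimes ECC(N,\alpha),\qquad U=\cdot/e',\qquad \partial=\partial_N+hU+(1+e)(\cdot/h'). \tag{6.1}$$
Here $\cdot/\gamma$ divides a monomial by $\gamma$, and gives zero if $\gamma$ does not occur. Assign action $5a/4$ to $e'$ and $h'$, and let $\mathcal C^L$ be spanned by the monomials of action less than $L$. None of this depends on $r$.

**Proposition 6.2.** *Let $L\notin\Sigma$ and $r\ge\max(r_0,13L)$. Arbitrarily $C^\infty$-close to $\alpha_r$ there are nondegenerate forms $\lambda$ for $\xi$, with generic almost complex structures, such that $(ECC^L(M,\lambda),\partial,U)=(\mathcal C^L,\partial,U)$.*

*Proof.* By (E5) it suffices to compute with $(\alpha_{r,n},J_n)$ for large $n$. The generators agree. By (E1) and Lemma 6.1(b), the nontrivial component of an $I=1$ current either lies in $\mathbb R\times N$ or is one of the remaining index one leaves. By Lemma 6.1(a) and Proposition 5.2, the first kind contributes $\partial_N$.

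A leaf may be accompanied by any trivial cylinders, again by Lemma 6.1(a). The two cylinders from $e'$ to $h'$ cancel. The cylinder from $e'$ to $h$ gives the term $hU$. The plane at $h'$ and the cylinder from $h'$ to $e$ give the last term of (6.1).

To compute the $U$-map, place the base point on a plane $Z$ asymptotic to $e'$. Any $I=2$ current through this point contains $Z$. The rest has $I=0$, so it consists of trivial cylinders. Thus the $U$-map is $\cdot/e'$. ∎

Since $L$ can be arbitrarily large, $\partial^2=0$ on $\mathcal C$, and in particular $\partial_N^2=0$.

## 7. Proof of Theorem 1.1

### 7.1. The homology of $\mathcal C$

**Lemma 7.1.** *There is an isomorphism $H(\mathcal C)\simeq ECH(N,\partial N,\alpha)$ that respects $U$ and, via $\varpi$, homology classes.*

*Proof.* Splitting off $h'$ exhibits $\mathcal C$ as the cone of the injective chain map $1+e$ on $\mathbb F[e']\otimes ECC(N,\alpha)$. Hence setting $h'=0$ and $e=1$ is a quasi-isomorphism, commuting with $U$, onto
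$$\big(P[e']\oplus hP[e'],\ \partial^\flat+h(\partial'+U)\big).$$
This is the cone of the chain map $\partial'+U$ on $P[e']$.

The map $\partial'$ lowers action by at least $a$, so it is locally nilpotent. Therefore $\partial'+U$ is surjective, with right inverse $\sum_{k\ge0}(e')^{k+1}(\partial')^k$. So the inclusion of its kernel in the cone is a quasi-isomorphism. An element $\sum(e')^kp_k$ lies in the kernel exactly when $p_{k+1}=\partial'p_k$ for all $k$. Thus
$$p\longmapsto\sum_{k\ge0}(e')^k(\partial')^kp$$
identifies $(P,\partial^\flat)$ with the kernel, and it takes $\partial'$ to $U$. Homology classes are respected because $e,h,e',h'$ are meridians. ∎

### 7.2. Passing to the limit

**Proposition 7.2.** *There is an isomorphism $H(\mathcal C)\simeq HM$ that commutes with $U$ and takes the summand of $A\in H_1(M)$ to that of $\mathfrak s_\xi+PD(A)$.*

*Proof.* Choose $L_1<L_2<\cdots\to\infty$ outside $\Sigma$, with $r_k:=13L_k\ge r_0$. Put $\mathcal H_k=H(\mathcal C^{L_k})$. These are finite sets, and $H(\mathcal C)=\varinjlim\mathcal H_k$.

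For $r\ge r_k$, no orbit set of $\alpha_r$ has action in a certain fixed neighborhood of $L_k$. So the continuous function $r\mapsto c_\sigma(\alpha_r)$ never enters that neighborhood. It follows that
$$B_k=\{\sigma\in HM: c_\sigma(\alpha_r)<L_k\}$$
is independent of $r\ge r_k$.

Let $\lambda_i$ be given by Proposition 6.2 for $(L_i,r_i)$. Take it so close to $\alpha_{r_i}$ that, for all $k\le i$, the group $ECH^{L_k}(M,\lambda_i)$ equals $\mathcal H_k$ and has image $B_k$ in $HM$. By Lemma 5.1(b) we may also assume (3.1). We obtain surjections
$$\phi_{k,i}:\mathcal H_k\to B_k\qquad(k\le i).$$
They respect $U$ and the summands. For fixed $i$ they are compatible with the maps $\mathcal H_k\to\mathcal H_{k+1}$.

There are only finitely many maps from $\mathcal H_k$ to $B_k$. After passing to a diagonal subsequence in $i$, each sequence $(\phi_{k,i})_i$ is therefore eventually constant. The eventual values define a map $\phi:H(\mathcal C)\to HM$ that respects $U$ and the summands.

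The image of $\phi$ is $\bigcup_kB_k$, which is all of $HM$ by Proposition 3.1(a). Suppose that $w\in\mathcal H_k$ represents an element of $\ker\phi$. Then $\phi_{k,i}(w)=0$ for arbitrarily large $i$. By Proposition 3.1(b), $w$ vanishes in some $\mathcal H_i$. So $\phi$ is injective. ∎

*Proof of Theorem 1.1.* Lemma 7.1, Proposition 7.2 and Taubes' isomorphism give (1). Each hat group is the homology of the cone of the corresponding $U$-map. Over a field this is isomorphic to $\ker U\oplus\operatorname{coker}U$, computed on homology. So (2) follows from (1). ∎

## Appendix A. Morse-Bott ends

We prove Proposition 5.2, using §6.1 but not §6.2. By Lemma 4.2, no gradient line joins two nontrivial curves in $N$. We can therefore treat the gradient lines as asymptotic conditions instead of gluing them on. The result is a family of Fredholm problems on a fixed Banach manifold, which converges as $\epsilon_n\to0$.

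### A.1. Model ends

Write $J_\infty=J$. By (4.1), the vector field $Y_n=-J_n\partial_t$ is tangent to $\mathbb R\times T$. There it has the form $a\partial_s+\epsilon_nX_n$. The fields $X_n$ converge smoothly, their coefficients depend only on $\theta$, and their $\theta$-components are positive multiples of $-\sin2\pi\theta$.

Let $\varphi_n^s$ be the flow of $Y_n$ on $\mathbb R\times T$. For $q\in\mathbb R\times T$ and a multiplicity $k$, the map
$$\ell_{n,q}(s,t)=\varphi_n^{ks}(q)+kt\,\partial_t,\qquad s\le0,$$
is $J_n$-holomorphic. For $n=\infty$ it is a trivial half-cylinder. For $n<\infty$ it is asymptotic to $h$ if $\theta(q)=0$, and to $e$ otherwise.

We have $\ell_{n,q}\to\ell_{\infty,q}$ smoothly on compact sets. Moreover $\partial\ell_{n,q}/\partial q$ is bounded, uniformly in $n$ and $s\le0$, as long as $\theta(q)$ stays away from $0$. The reason is that the backward flow of $X_n$ converges exponentially to $\theta=\frac12$. The same bound is trivial if $q$ varies within $\mathbb R\times h$.

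Fix $p>2$. In the next lemma $k=1$.

**Lemma A.1.** *There are $\eta,\nu,C>0$ with the following property for large $n$. Let $u:(-\infty,0]\times S^1\to\mathbb R\times M$ be $J_n$-holomorphic. Suppose that each loop $u(s,\cdot)$ is within $C^1$-distance $\eta$ of a loop $t\mapsto q+t\partial_t$ in $\mathbb R\times T$. Then, for some $q$,*
$$\|u-\ell_{n,q}\|_{W^{1,p}([s-1,s]\times S^1)}\le Ce^{\nu s/3}\qquad(s\le-1).$$

*Proof.* Let $J_T$ be the constant matrix of $J$ along $\mathbb R\times T$, and use the associated Hermitian metric. The operator $A=-J_T\partial_t+\kappa\,dy\otimes\partial_y$ on loops in $\mathbb R^4$ is self-adjoint. Its kernel consists of the constants tangent to $\mathbb R\times T$. On the orthogonal complement, the $L^2$-norm $\|A\zeta\|$ is equivalent to the $W^{1,2}$-norm of $\zeta$, and $\|A\zeta\|\ge\nu\|\zeta\|$ for some $\nu>0$.

Write $u=q(s)+t\partial_t+\zeta(s,t)$, with $q(s)\in\mathbb R\times T$ and $\zeta(s,\cdot)\perp\ker A$. By (4.2), the equation $\partial_su=-J_n(u)\partial_tu$ becomes
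$$q'+\partial_s\zeta=Y_n(q)+A\zeta+\mathcal R, \tag{A.1}$$
where $\|\mathcal R\|\le\frac12\|A\zeta\|$ if $\eta$ is small and $n$ is large. The bounded function $\mathcal E(s)=\langle A\zeta,\zeta\rangle$ then satisfies
$$\mathcal E'=2\langle A\zeta,A\zeta+\mathcal R\rangle\ge\|A\zeta\|^2\ge\nu|\mathcal E| .$$
A negative value would make $\mathcal E$ unbounded as $s\to-\infty$. So $\mathcal E\ge0$, and
$$\int_{-\infty}^s\|A\zeta\|^2\le\mathcal E(s)\le Ce^{\nu s}.$$

Projecting (A.1) to $\ker A$ gives $|q'-Y_n(q)|\le\|A\zeta\|$. The Lipschitz constant of $Y_n$ on $\mathbb R\times T$ tends to zero. Hence $\varphi_n^{-s}(q(s))$ converges to a point $q$ as $s\to-\infty$, and $|q(s)-\varphi_n^s(q)|\le Ce^{\nu s/3}$. This proves the bound in $L^2$. The difference $u-\ell_{n,q}$ solves a linear Cauchy-Riemann equation with uniformly controlled coefficients, so interior estimates give the bound in $W^{1,p}$. ∎

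### A.2. Deforming a curve

**Lemma A.2.** *Let $v$ be a nontrivial simple $J$-curve in $\mathbb R\times N$ of action less than $L$.*

*(a) For large $n$ there are simple $J_n$-curves $v_n\to v$ with the orbit sets, relative homology class and index assigned to $v$ in §4.2.*

*(b) Suppose that $\operatorname{ind}(v)=1$. Let $u_n$ be $J_n$-curves with the same ends as $v_n$ that converge to $v$ in $C^\infty_{loc}$. Suppose that the loops $u_n(s,\cdot)$ on the ends are uniformly $C^1$-close to orbits when $|s|$ and $n$ are large. Then $u_n$ is a translate of $v_n$ for large $n$.*

*Proof.* Take a small ball $\mathcal B$ about $v$ in the usual Banach manifold for the Morse-Bott problem. As usual, this involves a slice for the complex structures and automorphisms of the domain, and a small weight $0<\delta<\nu/3$. On each end at $T$, an element of $\mathcal B$ has the form $\ell_{\infty,q}+\zeta$ with $e^{-\delta s}\zeta\in W^{1,p}$. If that end of $v$ is at $h$, we require $q\in\mathbb R\times h$. Otherwise $\theta(q)$ stays away from $0$.

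Given $w\in\mathcal B$, add $\beta(s)(\ell_{n,q}-\ell_{\infty,q})$ to it on each such end. Here $\beta$ is a fixed cutoff, equal to $0$ near $s=0$ and to $1$ for $s\le-1$. Let $\mathcal F_n(w)$ be $\bar\partial_{J_n}$ of the resulting map. For $s\le-1$ and $\ell=\ell_{n,q}$ it is
$$\partial_s\zeta+J_n(\ell+\zeta)\,\partial_t\zeta+k\big(J_n(\ell+\zeta)-J_n(\ell)\big)\partial_t . \tag{A.2}$$
So $\mathcal F_n$ takes values in the weighted $L^p$ space.

We claim that $\mathcal F_n\to\mathcal F_\infty$ in $C^1(\mathcal B)$. Only the ends at $T$ need comment. Replacing $J_n$ by $J$ in (A.2) makes an error of order $\|J_n-J\|_{C^2}$, because $\partial\ell/\partial q$ is bounded. Next replace $\ell_{n,q}$ by $\ell_{\infty,q}$. On a fixed interval $[-S,0]$ the error tends to zero. On $(-\infty,-S]$ it is $O(e^{-\delta S})$. Indeed, $J$ is invariant along $\mathbb R\times T$ to infinite order, so (A.2) now depends on $\ell$ only through terms that vanish to infinite order at $\zeta=0$, while $|\zeta|\le Ce^{\delta s}$. This proves the claim.

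By regularity, $d\mathcal F_\infty(v)$ is onto, of index $\operatorname{ind}(v)$. The implicit function theorem gives zeros of $\mathcal F_n$ converging to $v$. The corresponding curves $v_n$ are simple, since this is an open condition. This proves (a).

If $\operatorname{ind}(v)=1$, restrict to a slice for the translation action. Then $\mathcal F_n$ has exactly one zero in a neighborhood of $v$ that is independent of $n$. In our application all ends on $T$ have $k=1$, and the proof of Lemma A.1 is the same for any $k$. That lemma writes these ends of $u_n$ as $\ell_{n,q_n}+\zeta_n$, with a uniform decay rate greater than $\delta$. If the end is at $h$, then $q_n\in\mathbb R\times h$. Local convergence now implies that $(q_n,\zeta_n)$ converges in the weighted norm to the data of $v$. At the nondegenerate ends the same follows from the usual exponential decay. So $u_n$ defines a zero of $\mathcal F_n$ converging to $v$ in $\mathcal B$, which proves (b). ∎

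Let $W$ be a $J$-current in $\mathbb R\times N$ of action less than $L$, whose nontrivial components $v_j$ have multiplicities $d_j$. Deform each $v_j$ by Lemma A.2(a) and apply (E1). This gives
$$I(W)\ge\sum d_j\operatorname{ind}(v_j). \tag{A.3}$$

### A.3. Compactness

**Lemma A.3.** *Let $u_n$ be simple $J_n$-curves in $\mathbb R\times\operatorname{int}N$ with $I=1$, between generators of action less than $L$. After translation, a subsequence converges as in Lemma A.2(b) to a simple curve $v$ with $I(v)=\operatorname{ind}(v)=1$. All ends of $v$ on $T$ have multiplicity one.*

*Proof.* We may assume that the orbit sets at the ends are fixed. Let $m_+,m_-\in\{0,1\}$ be the multiplicities of $h$ in the positive and negative one.

*Step 1: the limit.* Since $\operatorname{ind}(u_n)=1$, a bound on $c_\tau(u_n)$ bounds the genus. Now $c_\tau(u_n)$ is the integral over $u_n$ of a fixed curvature form. We can take this form to vanish on a neighborhood $O$ of $T$ and of the orbits of action at most $L$. The area of $u_n$ in any slab $[j,j+1]\times N$ is uniformly bounded. If $u_n$ leaves $\mathbb R\times O$ in that slab, it has a definite amount of $d\alpha_{r,n}$-area in $[j-1,j+2]\times N$. Otherwise Gromov compactness for currents [T2, Proposition 3.3] would produce a trivial cylinder of action at most $L$ that leaves $\mathbb R\times O$. The total $d\alpha_{r,n}$-area is less than $L$. So boundedly many slabs contribute, and the genus is bounded.

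By Morse-Bott compactness ([BEHWZ, Theorem 11.4], [Bo]), a subsequence converges to a cascade. This consists of finitely many levels of nodal $J$-curves in $\mathbb R\times N$. Their ends are joined to one another, and to the asymptotic orbits of $u_n$, by possibly constant or broken gradient lines. On the corresponding necks and ends, the loops $u_n(s,\cdot)$ are uniformly $C^1$-close to orbits.

*Step 2: at most one component is nontrivial.* Let $I^e$ and $\operatorname{ind}^e$ denote the indices computed after moving every end on $T$ to $e$. The path used is irrelevant because $[T]=0$ in $H_2(N)$. These indices add over the levels, with each node contributing $2$ to $\operatorname{ind}^e$. We have
$$I^e(u_n)=\operatorname{ind}^e(u_n)=1+m_--m_+ .$$

Suppose that the nontrivial components are $d_j$-fold covers of simple curves $v_j$, and that $v_j$ has $m_j$ ends at $h$. Applying (A.3) to each level gives
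$$1+m_--m_+\ \ge\ \sum d_j\operatorname{ind}^e(v_j)\ =\ \sum d_j\big(\operatorname{ind}(v_j)+m_j\big). \tag{A.4}$$
On the other hand, $m_--m_+\le\sum m_j$. To see this, follow a negative end at $h$ upward through the cascade. An upward gradient line starting at the maximum is constant. So we reach either an end of some $v_j$ at $h$, or a positive end of $u_n$ at $h$.

There are thus two cases.

(i) There is exactly one nontrivial component $v$. It is simple, $\operatorname{ind}(v)=1$, and (A.4) is an equality.

(ii) There is none. Then $I^e(u_n)=0$, so $m_+=1$ and $m_-=0$.

In both cases the other components and the nodes contribute zero in total to $\operatorname{ind}^e$.

*Step 3: the other components are cylinders.* Consider a connected cover of a trivial cylinder on $T$, of genus $g$ and with $l$ negative ends. It has $\operatorname{ind}^e=2g+2(l-1)\ge0$. Covers over interior orbits have nonnegative index by (E2). Nodes, together with any stable constant components, contribute positively. So there are no nodes, and every cover has index zero.

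In particular each cover on $T$ has a single negative end. By Lemma 4.2, this end leads either to another such cover, of at least the same degree, or to a negative end of $u_n$. The negative ends of $u_n$ on $T$ have multiplicity one by (E2). Hence every cover on $T$ has degree one, and every end of $v$ on $T$ has multiplicity one.

In case (ii), $u_n$ is therefore a cylinder all of whose loops are close to orbits in $T$. Apply Lemma A.1 on $(-\infty,S]\times S^1$ and let $S\to\infty$. This shows that $u_n$ lies in $\mathbb R\times T$, contrary to hypothesis.

So we are in case (i). No level above $v$ contains a branch point, since the highest such level would contradict (E2). The same holds below $v$. Because $u_n$ is connected, the cascade then consists only of $v$ and unbranched cylinders continuing its ends. Hence $m_+=0$, and by equality in (A.4), $v$ has $m_-$ ends at $h$. So the ends and homology class of $u_n$ are those assigned to $v$, and $I(v)=1$. ∎

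### A.4. Proof of Proposition 5.2

We consider curves between generators of action less than $L$, modulo translation. Let $\mathcal M$ be the set of simple $J$-curves in $\mathbb R\times N$ with $I=1$. Let $\mathcal M_n$ be the set of simple $J_n$-curves in $\mathbb R\times\operatorname{int}N$ with $I=1$.

By (A.3), each $v\in\mathcal M$ has $\operatorname{ind}(v)=1$. So $\mathcal M$ is discrete, and hence countable. For large $n$, Lemmas A.2(a) and 6.1(b) give an element $v_n\in\mathcal M_n$. Two distinct elements of $\mathcal M$ give distinct curves for large $n$.

By Lemmas A.3 and A.2(b), any sequence $u_j\in\mathcal M_{n_j}$ with $n_j\to\infty$ has a subsequence of the form $v_{n_j}$, for a single $v\in\mathcal M$. It follows that $\mathcal M$ is finite. Otherwise we could enumerate it as $v^1,v^2,\dots$ and take $u_j=v^j_{n_j}$, with $n_j$ so large that $u_j\ne v^i_{n_j}$ for all $i<j$. It also follows that $v\mapsto v_n$ is a bijection $\mathcal M\to\mathcal M_n$ for large $n$.

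This bijection preserves orbit sets and relative homology classes. It therefore preserves the ECH index after trivial cylinders are added. By (E1), (A.3) and Lemma 6.1, the only $I=1$ currents in $\mathbb R\times N$ not accounted for contain one of the two leaves from $h$ to $e$. These cancel in pairs. ∎

## References

[Bo] F. Bourgeois, *A Morse-Bott approach to contact homology*, Ph.D. thesis, Stanford University, 2002.

[BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003), 799–888.

[BO] F. Bourgeois and A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse-Bott moduli spaces*, Duke Math. J. 146 (2009), 71–174.

[Br] T. Brown, *Embedded contact knot homology and a surgery formula*, arXiv:1902.03688.

[CGH] V. Colin, P. Ghiggini and K. Honda, *Embedded contact homology and open book decompositions*, with an appendix joint with Y. Yao, Geom. Topol. 29 (2025), 3345–3463. Numbering follows arXiv:1008.2734.

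[CGH2] V. Colin, P. Ghiggini and K. Honda, *The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I*, Publ. Math. IHÉS 139 (2024), 13–187.

[CH] D. Cristofaro-Gardiner and M. Hutchings, *From one Reeb orbit to two*, J. Differential Geom. 102 (2016), 25–36.

[Ge] H. Geiges, *An introduction to contact topology*, Cambridge University Press, 2008.

[Hu1] M. Hutchings, *The embedded contact homology index revisited*, CRM Proc. Lecture Notes 49 (2009), 263–297.

[Hu2] M. Hutchings, *Lecture notes on embedded contact homology*, in Contact and symplectic topology, Bolyai Soc. Math. Stud. 26 (2014), 389–484.

[HT1] M. Hutchings and C. H. Taubes, *Gluing pseudoholomorphic curves along branched covered cylinders I*, J. Symplectic Geom. 5 (2007), 43–137.

[HT2] M. Hutchings and C. H. Taubes, *Proof of the Arnold chord conjecture in three dimensions, II*, Geom. Topol. 17 (2013), 2601–2688.

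[KS] Ç. Kutluhan and S. Sivek, *Sutured ECH is a natural invariant*, with an appendix by C. H. Taubes, arXiv:1312.3600.

[Si] R. Siefring, *Intersection theory of punctured pseudoholomorphic curves*, Geom. Topol. 15 (2011), 2351–2457.

[T1] C. H. Taubes, *Embedded contact homology and Seiberg-Witten Floer cohomology I–V*, Geom. Topol. 14 (2010).

[T2] C. H. Taubes, *The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$*, Geom. Topol. 2 (1998), 221–332.

[We1] C. Wendl, *Finite energy foliations on overtwisted contact manifolds*, Geom. Topol. 12 (2008), 531–616.

[We2] C. Wendl, *Automatic transversality and orbifolds of punctured holomorphic curves in dimension four*, Comment. Math. Helv. 85 (2010), 347–407.

[Ya] Y. Yao, *From cascades to $J$-holomorphic curves and back*, arXiv:2206.04334.
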